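# A counting proof of the scaling limit of the critical directed configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donderwinkel and Xie proved that the strongly connected components of a critical random digraph with i.i.d. degrees, rescaled by $n^{-1/3}$, converge to a sequence of loops and 3-regular multigraphs with edge lengths. We give a short proof by the method of moments. We count strongly connected subgraphs, and use one random walk to find the probability that they are components. The proof needs only third moments, gives $\ell^1$ convergence, and covers deterministic degrees throughout the critical window. It also shows that the limit depends on the degree law only through a scale factor.

## 1. Introduction

### The theorem

A *component* always means a strongly connected component, viewed as a subgraph. A *metric directed multigraph* (MDM) $X$ is a finite directed multigraph with nonnegative edge lengths, and $|X|$ is its total length. It is *cubic* if every vertex has total degree 3. The distance $\operatorname{dist}(X,Y)$ is the minimum, over isomorphisms of the underlying multigraphs, of the largest difference between corresponding edge lengths. It is infinite if there is no isomorphism.

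The *kernel* of a component is obtained by giving each edge length 1 and suppressing the vertices of in- and out-degree 1, adding lengths as edges merge. A cycle becomes a *loop*, and a component with no edges becomes the loop of length 0. Let $\mathbf C(G)=(C_1,C_2,\dots)$ list the kernels of the components of $G$ by decreasing total length, that is, by decreasing number of edges of the component. Ties are broken arbitrarily, and the list is padded with loops of length 0. Convergence *in $\ell^1$* refers to the distance $\sum_i\operatorname{dist}(X_i,Y_i)$. It implies convergence in the product topology.

Throughout, $D=(D^-,D^+)$ is a random pair of nonnegative integers with finite third moments, such that $\mathbb ED^-=\mathbb ED^+=\mathbb E[D^-D^+]=\mu>0$ and
$$
a:=\frac{\mathbb E[D^-D^+(D^--1)]}{\mu}>0,\qquad b:=\frac{\mathbb E[D^-D^+(D^+-1)]}{\mu}>0 .
$$

**Theorem 1.** *Suppose that $D^--D^+$ is not supported on any progression $k+p\mathbb Z$ with $p>1$. Take $n$ independent copies of $D$, conditioned on equal total in- and out-degree. Let $G_n$ be a uniform simple digraph with these degrees (one exists with probability tending to 1). Then*
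$$
n^{-1/3}\,\mathbf C(G_n)\ \xrightarrow{\ d\ }\ \Big(\frac{\mu}{ab}\Big)^{1/3}\mathcal C^0\qquad\text{in }\ell^1 .
$$
*The law of $\mathcal C^0$ does not depend on $D$. Each of its entries is strongly connected, has positive length, and is a loop or cubic.*

In the notation of Donderwinkel and Xie [8], $a=\sigma_{-+}+\nu_-$ and $b=\sigma_+^2$. So Theorem 1 contains their main result, [8, Theorem 1.1]. Positivity of $a$ and $b$ is implicit there, and the result is false without it (Section 7).

### Previous work

Cooper and Frieze [4] located the phase transition for given degrees. For the binomial digraph $\vec G(n,p)$, Łuczak and Seierstad [15] found the critical window, and Coulson [5] proved tail bounds for the largest component. Dovgal et al. [9] computed limiting probabilities of component structures using generating functions. Goldschmidt and Stephenson [11] proved the scaling limit for $\vec G(n,p)$, in $\ell^1$, using continuum random trees. Coulson [6] treated the barely subcritical configuration model, where the product $ab$ already appears in the scaling.

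Donderwinkel and Xie [8] proved the convergence in Theorem 1 in the product topology, to a limit described by three parameters. They also assumed that $\mathbb E[(D^-)^3D^+]$ and $\mathbb E[D^-(D^+)^3]$ are finite. Theirs is the only proof I know, and the published paper has 85 pages. It uses a change of measure analysed by exponential tilting and a multivariate local limit theorem, height-process limits for forests with edge lengths, an embedding into a larger forest, Poissonization, and results of [11].

### What is new

The main contribution is a proof that uses none of these ingredients and no earlier theorem on random graphs or trees. The proof also yields:

- explicit correlation functions for the limit, and the fact that only $\mu/(ab)$ matters;
- $\ell^1$ convergence under third moments alone;
- a version for deterministic degrees in the whole critical window (Theorem 2).

These points settle Problems 3 and 4, and the first parts of Problems 1 and 6, in Section 6 of the arXiv version of [8].

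Several ideas are borrowed. Coulson [5] bounded a first moment in $\vec G(n,p)$ by counting strongly connected subgraphs and exploring outwards from them. We find the exact asymptotics of all such moments. The subgraph count (3) appears as an upper bound in [6], and the point-process viewpoint is as in [13]. Lemma 3 follows Aldous [1] (see also [7]), and Lemma 5 is in the spirit of [12, 16]. Inclusion–exclusion over sinks comes from the enumeration of acyclic digraphs [17]. The Poisson count of self-loops and parallel edges goes back to [3].

### Standard tools

Besides classical inequalities and optional stopping, we use the three facts below. Two classical limit theorems for i.i.d. sums are stated in Section 7.

**(T1)** [10, Theorem 7.1.4]. Consider martingales started at 0 whose increments are bounded by a deterministic $o(1)$. Suppose that $k_n\to\infty$ and, for each $s$, the sum of the first $\lfloor sk_n\rfloor$ conditional variances tends to $s$ in probability. Then the martingales, at times $\lfloor sk_n\rfloor$, converge in law to standard Brownian motion, locally uniformly in $s$.

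**(T2)** [14, Chapter 16]. On a locally compact separable metric space, point processes whose counts on each compact set are tight are relatively compact in law for the vague topology. The law of a point process $\Xi$ is determined by the numbers $\mathbb E\prod_{X\in\Xi}(1-f(X))$, where $f$ ranges over *test functions*: continuous, compactly supported and $[0,1]$-valued.

**(T3)** [2, Theorem 3.2]. Suppose that $Y_n^\varepsilon\to Y^\varepsilon$ in law as $n\to\infty$, and that $Y^\varepsilon\to Y$ in law as $\varepsilon\to0$. If $\lim_{\varepsilon\to0}\limsup_n\mathbb P(\operatorname{dist}(Y_n^\varepsilon,Y_n)>\eta)=0$ for every $\eta>0$, then $Y_n\to Y$ in law.

## 2. The limit, and the theorem for fixed degrees

Fix $\lambda\in\mathbb R$. Our unit of length is
$$u=\big(\mu n/(ab)\big)^{1/3}.$$
For each $n$, possibly along a subsequence, take deterministic degrees $(d_v^-,d_v^+)_{v\in[n]}$. Write
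$$
d_v=d_v^-+d_v^+,\qquad w_v=d_v^-d_v^+,\qquad m=\sum_v d_v^-,\qquad W=\sum_v w_v .
$$

**Condition (A).** The empirical law of $(d_v^-,d_v^+)$ converges to the law of $D$, and
$$
\frac1n\sum_v d_v^3\to\mathbb E(D^-+D^+)^3,\qquad \frac Wm=1+\frac{\lambda+o(1)}u .
$$

Let $\mathcal X$ be the space of strongly connected MDMs of positive total length that are loops or cubic, with MDMs at distance 0 identified. It is locally compact and separable. A compact subset involves finitely many underlying multigraphs, and its total lengths are bounded away from 0 and $\infty$.

Define a locally finite measure $\pi$ on $\mathcal X$ by
$$
\int f\,d\pi=\int_0^\infty f(\text{loop of length }x)\,e^{\lambda x}\frac{dx}x+\sum_K\frac1{|\operatorname{Aut}K|}\int_{(0,\infty)^{E(K)}}f(K,x)\,e^{\lambda\sum_e x_e}\,dx. \tag{1}
$$
Here $K$ runs over isomorphism classes of strongly connected cubic directed multigraphs. Automorphisms act on both vertices and edges.

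Let $\beta$ be a standard Brownian motion, and put
$$\tau(x)=\inf\{s\ge0:\ \beta_s+\lambda s-s^2/2=-x\}.$$
For $L_1,\dots,L_k>0$ and $B\subseteq[k]$, write $L(B)=\sum_{i\in B}L_i$. Define
$$
q(L_1,\dots,L_k)=\sum_{(B_1,\dots,B_j)}(-1)^{k-j}\;\mathbb E\exp\Big(-\sum_{r=1}^jL(B_r)\,\tau\big(L(B_1\cup\dots\cup B_r)\big)\Big), \tag{2}
$$
where the sum is over ordered partitions of $[k]$ into nonempty blocks. For example, $q(L)=\mathbb Ee^{-L\tau(L)}$.

The measure $\pi$ will count strongly connected subgraphs, and $q$ will be the probability that $k$ disjoint ones are all components.

**Theorem 2.** *Assume (A) and $\sum_v d_v^+=m$. There is a point process $\Xi$ on $\mathcal X$, unique in law, whose $k$th factorial moment measure is*
$$q(|X_1|,\dots,|X_k|)\,\pi(dX_1)\cdots\pi(dX_k)\qquad(k\ge1).$$
*Almost surely it has infinitely many points, their lengths are distinct and summable, and only finitely many are cubic. Let $\mathcal C^\lambda$ list them by decreasing length. If $G_n$ is a uniform simple digraph with the given degrees, then $u^{-1}\mathbf C(G_n)\to\mathcal C^\lambda$ in law in $\ell^1$.*

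Sections 3–6 prove Theorem 2. Section 7 deduces Theorem 1.

## 3. Preliminaries

Give each vertex $v$ its $d_v^-$ in-stubs and $d_v^+$ out-stubs. The *configuration model* $G$ is a uniform matching of out-stubs to in-stubs. Conditioned on being simple, it has the law of $G_n$.

Put $\Delta=\max_v d_v$ and $M_{ij}=\sum_v(d_v^-)_i(d_v^+)_j$, where $(x)_i$ is the falling factorial. Condition (A) makes the empirical laws of $d_v^3$ uniformly integrable. This has two consequences.

**(P1)** Any $o(n)$ vertices contribute $o(n)$ to $\sum_v d_v^3$. In particular, $\Delta=o(u)$. All empirical moments of order at most 3 converge, so
$$m\sim W\sim ab\,u^3,\qquad M_{21}\sim am,\qquad M_{12}\sim bm.$$

**(P2)** Deleting $O(u)$ stubs preserves (A). Indeed, it lowers only $o(n)$ degrees, and changes $m$ and $W$ by $O(u\Delta)=o(u^2)$.

A limit proved under (A) therefore holds uniformly over such deletions: apply it to the worst deletion for each $n$.

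Let $H$ be a directed multigraph with $\ell$ edges, in which vertex $z$ has in- and out-degrees $(i_z,j_z)$. An *embedding* of $H$ is an injection $\phi:V(H)\to[n]$ together with, for each edge $zz'$, an out-stub at $\phi(z)$ and an in-stub at $\phi(z')$, all these stubs being distinct. Each embedding is present in $G$ with probability $1/(m)_\ell$. Hence the expected number of embeddings present is
$$
\frac1{(m)_\ell}\sum_{\phi\text{ injective}}\ \prod_z(d^-_{\phi(z)})_{i_z}(d^+_{\phi(z)})_{j_z}
=\frac{\prod_zM_{i_zj_z}}{(m)_\ell}\;\mathbb P(\phi\text{ is injective}). \tag{3}
$$
On the right, the $\phi(z)$ are independent, with $\mathbb P(\phi(z)=v)=(d_v^-)_{i_z}(d_v^+)_{j_z}/M_{i_zj_z}$.

Since $u^2=o(m)$, for each fixed $A$ we also have
$$
\frac{W^\ell}{(m)_\ell}=e^{\lambda\ell/u}+o(1)\qquad\text{uniformly for }\ell\le Au. \tag{4}
$$

## 4. One random walk

List the in-stubs in uniformly random order, and let $\mathcal F_t$ record the first $t$ of them. A vertex is *seen* by time $t$ if it owns one of these. Put $\xi_t=d_v^+-1$ if $v$ is first seen at time $t$, and $\xi_t=-1$ if no new vertex is seen. Define
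$$
S_t=\xi_1+\dots+\xi_t,\qquad W_t=\sum_{v\text{ seen by time }t}w_v .
$$
The drift of $S$ is
$$
\delta_t:=\mathbb E[\xi_{t+1}\mid\mathcal F_t]=\frac{W-W_t}{m-t}-1=\frac{(W-m)-(W_t-t)}{m-t}. \tag{5}
$$

We can expose $G$ by keeping a set of *active* out-stubs and, at step $t$, matching one of them to the $t$th in-stub of the list. If the out-stubs of each vertex are activated when it is first seen, then $S_t$ is the net change in the number of active stubs. The walk itself depends only on the list, so the next lemma does not require $\sum_v d_v^+=m$.

**Lemma 3.** *Under (A), the process $S_{\lfloor sbu^2\rfloor}/(bu)$ converges in law to $\beta_s+\lambda s-s^2/2$, locally uniformly in $s$.*

*Proof.* All estimates are uniform over $t=O(u^2)$. By (P1), the seen vertices are negligible in moments of order at most 3. Therefore
$$
\mathbb E[W_{t+1}-W_t\mid\mathcal F_t]=\frac1m\sum_v d_v^-w_v+o(1)=1+a+o(1),
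$$
$$
\mathbb E[\xi_{t+1}^2\mid\mathcal F_t]=\frac1m\sum_v d_v^-(d_v^+-1)^2+o(1)=b+o(1),
$$
and $\delta_t=o(1)$, with deterministic error bounds. Also $|\xi_t|\le\Delta=o(u)$. By (T1), the rescaled martingale $S_t-\sum_{i<t}\delta_i$ converges to $\beta$.

The increments of $W_t$ lie in $[0,\Delta^2]$ and have bounded conditional means, so their conditional variances are $o(u^2)$. Doob's inequality gives $W_t=(1+a)t+o_{\mathbb P}(u^2)$. By (5),
$$
\sum_{i<t}\delta_i=\frac{\lambda t}u-\frac{at^2}{2m}+o_{\mathbb P}(u).
$$
At $t=\lfloor sbu^2\rfloor$ this is $bu(\lambda s-s^2/2)+o_{\mathbb P}(u)$. ∎

Call a stub at a vertex of a subgraph *free* if the subgraph does not use it.

**Lemma 4.** *Fix $L_1,\dots,L_k>0$. For each $n$, let $H_1,\dots,H_k$ be sets of stub pairs forming vertex-disjoint strongly connected graphs with $O(u)$ edges. Suppose that $H_i$ has $x_i\sim bL_iu$ free out-stubs and $y_i\sim aL_iu$ free in-stubs. Then*
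$$
\mathbb P(H_1,\dots,H_k\text{ are components of }G\mid H_1,\dots,H_k\subseteq G)\to q(L_1,\dots,L_k).
$$

*Proof.* Condition on $H=\bigcup_i H_i\subseteq G$. Define a digraph $R$ on $[k]$, with self-loops allowed. It has an arc $i\to i'$ if some path of $G$ starts with a free out-stub of $H_i$ and first returns to $H$ at a vertex of $H_{i'}$. The $H_i$ are all components exactly when $R$ is acyclic.

Call an ordered partition $(B_1,\dots,B_j)$ of $[k]$ *compatible* if every arc of $R$ goes from a block to a strictly earlier block. Then
$$
\mathbf 1\{R\text{ is acyclic}\}=\sum_{(B_1,\dots,B_j)\text{ compatible}}(-1)^{k-j}.
$$
Indeed, if $R$ has a cycle, the sum is empty. Otherwise $B_1$ is any nonempty set of sinks, followed by any compatible partition of $R-B_1$. By induction on $k$, the sum is then $\sum_{B_1}(-1)^{|B_1|-1}=1$.

It remains to show that the probability that a fixed partition is compatible tends to the corresponding expectation in (2). List the in-stubs not used by $H$ in random order, and explore in $j$ stages. Stage $r$ begins by activating the free out-stubs of the $H_i$ with $i\in B_r$, and ends when no active stub remains. A newly seen vertex has its out-stubs activated only if it lies outside $H$.

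Let $T_r$ be the time at which stage $r$ ends. Let $\eta_i$ be the first position in the list that holds a free in-stub of $H_i$. There is an arc from $B_1\cup\dots\cup B_r$ to $i$ exactly when $\eta_i\le T_r$. So the partition is compatible if and only if
$$
\eta_i>T_r\qquad\text{for all }r\text{ and all }i\in B_r. \tag{6}
$$

Let $S$ be the walk for the degree sequence with all stubs at vertices of $H$ deleted. Lemma 3 applies to it, by (P2). Insert a step $-1$ at each position holding a free in-stub. Then $T_r$ is the first time the resulting walk hits $-\sum_{i\in B_1\cup\dots\cup B_r}x_i$.

The inserted positions are independent of $S$, and only $O_{\mathbb P}(1)$ of them occur in the first $O(u^2)$ steps. Placing the free in-stubs one at a time shows that, for fixed $s_i\ge0$,
$$
\mathbb P(\eta_i>s_ibu^2\text{ for all }i)=\prod_i\Big(1-\frac{s_ibu^2+O(u)}m\Big)^{y_i}\to\exp\Big(-\sum_iL_is_i\Big).
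$$
Thus the $\eta_i/(bu^2)$ converge, jointly with the walk, to independent exponential variables of rates $L_i$ that are independent of $\beta$.

Almost surely, the limit path in Lemma 3 passes below a given level immediately after first hitting it. Hence, jointly with the above, $T_r/(bu^2)\to\tau(L(B_1\cup\dots\cup B_r))$. The probability of (6) therefore has the required limit. ∎

For an out-stub $h$ and an in-stub $h'$, write $h\leadsto h'$ if some directed walk in $G$ starts with $h$ and ends with $h'$. The next bound will both exclude very large components and handle the conditioning on simplicity.

**Lemma 5.** *Uniformly in $h$ and $h'$, we have $\mathbb P(h\leadsto h')=O(u^{-2})$. Consequently, the components of $G$ satisfy*
$$
\mathbb E\sum_i|C_i|=O(u). \tag{7}
$$

*Proof.* An edge with out-stub $h$ lies in a component only if $h\leadsto h'$ for some in-stub $h'$ at the same vertex. There are $W=O(u^3)$ such pairs $(h,h')$, so (7) follows from the first claim.

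Let $N=\lfloor\varepsilon m\rfloor$ for a small constant $\varepsilon<1/2$, and let $T=N\wedge\inf\{t:S_t=-1\}$. Explore from the single active stub $h$. There are at most $1+S_t$ active stubs at time $t$, so
$$
\mathbb P(h\leadsto h')\le\mathbb P(T=N)+\sum_{t<N}\frac{\mathbb P(T>t)}{m-t}=O(\mathbb ET/m).
$$
It suffices to prove $\mathbb ET=O(u)$.

Put $t_0=\lceil\kappa u^2\rceil$. If $\varepsilon$ is small enough and the constant $\kappa$ is large enough, then the following hold for large $n$ and all $t<N$.

1. $\mathbb P(\xi_{t+1}=-1\mid\mathcal F_t)\ge\varepsilon$.
2. $\delta_t\le O(1)$, and $\delta_t\le O(1/u)$ when $t<t_0$.
3. $\mathbb P(\delta_t>-1/u)\le e^{-ct}$ when $t\ge t_0$, for a constant $c>0$.

For (1), note that $\mathbb E[D^-(D^+-1)]=0$ and $b>0$ force $\mathbb P(D^->0,D^+=0)>0$. So at least $2\varepsilon m$ in-stubs belong to vertices of out-degree 0. Statement (2) follows from (5) and $W_t\ge0$.

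For (3), choose a constant $\rho$ with $\sum_{v:w_v\le\rho}d_v^-w_v\ge(1+3a/4)m$ for large $n$. Each term is at most $\rho^2$. If $\varepsilon\rho^2\le a/4$, then $(W_{t+1}-W_t)\wedge\rho$ has conditional mean at least $1+a/2$ for all $t<N$. By the Azuma–Hoeffding inequality, $W_t-t\ge at/4$ except with probability at most $e^{-ct}$. Since $W-m$ and $m/u$ are $O(u^2)$, formula (5) then gives $\delta_t\le-1/u$ for $t\ge t_0$.

We first bound $\sigma=T\wedge t_0$. Let $\theta=\kappa'/u$, with $\kappa'$ a large constant. By statements (1) and (2), for $t<t_0$,
$$
\mathbb E[e^{-\theta\xi_{t+1}}\mid\mathcal F_t]\ge1-\theta\delta_t+\varepsilon\theta^2/2\ge e^{1/t_0}.
$$
So $\exp(-\theta S_t-t/t_0)$ is a submartingale up to time $t_0$. Since $S_\sigma\ge-1$, and $e^{-x}\le1-x/2$ on $[0,1]$, optional stopping gives
$$1\le e^\theta\Big(1-\frac{\mathbb E\sigma}{2t_0}\Big).$$
Hence $\mathbb E\sigma\le2\theta t_0=O(u)$.

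Finally, by optional stopping and statements (2) and (3),
$$
-1\le\mathbb ES_T=\mathbb E\sum_{t<T}\delta_t\le O(1/u)\,\mathbb E\sigma-\frac{\mathbb E[T-\sigma]}u+O\Big(\sum_{t\ge t_0}e^{-ct}\Big).
$$
Thus $\mathbb E[T-\sigma]=O(u)$ as well. ∎

## 5. Counting components

Let $f$ be a test function on $\mathcal X$, extended by 0 to all other MDMs. Put
$$
F(G)=\prod_i\big(1-f(C_i/u)\big),\qquad I_k=\int q(|X_1|,\dots,|X_k|)\prod_{i=1}^kf(X_i)\,\pi(dX_i),
$$
with $I_0=1$. A *branch vertex* of a strongly connected graph is a vertex of total degree at least 3 in that graph.

**Lemma 6.** *For each $k\ge1$,*
$$
\mathbb E\sum_{i_1,\dots,i_k\text{ distinct}}f(C_{i_1}/u)\cdots f(C_{i_k}/u)\to I_k. \tag{8}
$$
*Moreover, $0\le q\le1$ and $\mathbb EF(G)\to\Phi(f):=\sum_{k\ge0}(-1)^kI_k/k!$.*

*Proof.* Fix $K_1,\dots,K_k$ among the finitely many multigraphs occurring in the support of $f$. Suppose the cubic ones have $3r$ edges in total. They then have $r$ vertices of degrees $(2,1)$ and $r$ vertices of degrees $(1,2)$.

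Fix a length $x_e>0$ for every edge. Let $L_i$ be the resulting total length of $K_i$, and let $L=\sum_iL_i$. Replace each edge $e$ of $K_i$ by a path of $\lceil ux_e\rceil$ edges, obtaining $H_i$. Let $H$ be the disjoint union of the $H_i$. It has $\ell\sim Lu$ edges and $\ell-3r$ vertices of degrees $(1,1)$. By (4) and (P1), the prefactor in (3) is
$$
\frac{W^{\ell-3r}M_{21}^rM_{12}^r}{(m)_\ell}\sim e^{\lambda L}\Big(\frac{ab}m\Big)^r\sim e^{\lambda L}u^{-3r}. \tag{9}
$$

With probability tending to 1, the random map $\phi$ in (3) has the following two properties.

- *It is injective.* A pair of vertices of $H$ that includes $j\in\{0,1,2\}$ branch vertices collides with probability
$$O\Big(n^{-2}\sum_v d_v^{4+j}\Big)=O(\Delta^{1+j}/n)=o(u^{j-2}).$$
There are $O(u^{2-j})$ such pairs.

- *The image of $H_i$ has $(bL_i+o(1))u$ free out-stubs and $(aL_i+o(1))u$ free in-stubs.* A vertex $z$ of degrees $(1,1)$ carries $d^+_{\phi(z)}-1$ free out-stubs. These numbers are independent, with mean $M_{12}/W\to b$ and variance $O(\Delta)=o(u)$, so Chebyshev's inequality applies. The branch vertices add only $O(\Delta)$. The argument for in-stubs is symmetric.

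For an injective $\phi$, the conditional probability that the embedded $H_i$ are components depends only on $\phi$. By Lemma 4 it tends to $q(L_1,\dots,L_k)$, uniformly over maps with the two properties. In particular, $0\le q\le1$. The expected number of embeddings that are present and map each $H_i$ onto a component is therefore
$$
u^{-3r}e^{\lambda L}\big(q(L_1,\dots,L_k)+o(1)\big). \tag{10}
$$

Now sum over the integer edge lengths. A component with cubic kernel $K$ arises from exactly $|\operatorname{Aut}K|$ choices of lengths and embedding. A cycle with $\lceil ux\rceil$ edges arises from $\lceil ux\rceil$ embeddings. Divide by these multiplicities, and write each sum over a length as $u\int dx_e$. The powers of $u$ cancel, leaving the weights in (1). By (3) and (4), the counts in (10) are $O(u^{-3r})$ uniformly on the support of $f$. Bounded convergence gives (8).

By the Bonferroni inequalities, the partial sums in the expansion of $\prod_i(1-f(C_i/u))$ bound it alternately from above and below. Since $I_k\le(\int f\,d\pi)^k$, (8) implies $\mathbb EF(G)\to\Phi(f)$. ∎

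A cruder count controls the components that test functions miss.

**Lemma 7.** *There is a constant $\kappa$ such that, for every fixed $A>0$ and $s\ge0$, the components of $G$ with at most $Au$ edges satisfy the following.*

*(a) The expected number with more than $s$ branch vertices is at most*
$$e^{|\lambda|A}\sum_{r>s}\frac{(\kappa A^{3/2})^r}{r!}+o(1).$$

*(b) The expected number whose kernel has a vertex of total degree at least 4 is $o(1)$.*

*(c) The expected total length of those that are cycles is at most $(e^{|\lambda|A}+o(1))Au$.*

*Proof.* By (3), the expected number of cycles of length $\ell$ is at most $W^\ell/(\ell\,(m)_\ell)$. With (4), this gives (c).

A strongly connected subgraph with a branch vertex consists of its branch vertices and some number $p$ of paths between them. Fix the branch vertices $v$ and the $g_v\ge3$ stubs used at each, so that $\sum_v g_v=2p$. There are:

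- $p!$ ways to pair these stubs as ends of paths;
- at most $(Au)^p/p!$ choices of positive path lengths with sum $\ell\le Au$;
- at most $W^{\ell-p}$ choices of inner vertices and their stubs.

Each resulting subgraph is present with probability $1/(m)_\ell$. By (4), the total contribution is at most
$$
(e^{|\lambda|A}+o(1))\prod_v\zeta^{g_v},\qquad\text{where }\zeta=(Au/W)^{1/2}=O(A^{1/2}/u).
$$
Since $\sum_v d_v^3=O(u^3)$ and $\Delta\zeta\to0$,
$$
\theta_3:=\sum_v\binom{d_v}3\zeta^3\le\kappa A^{3/2},\qquad
\theta_4:=\sum_v\sum_{g\ge4}\binom{d_v}g\zeta^g\le2\sum_v(d_v\zeta)^4=o(1).
$$
The sum of $\prod_v\zeta^{g_v}$ over all choices with $r$ branch vertices is at most $(\theta_3+\theta_4)^r/r!$, which gives (a). The sum over all choices with some $g_v\ge4$ is at most $\theta_4e^{\theta_3+\theta_4}$, which gives (b). ∎

## 6. Proof of Theorem 2

**Lemma 8.** *The probability that $G$ is simple has a positive limit, and $\mathbb E[F(G)\mid G\text{ simple}]\to\Phi(f)$.*

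*Proof.* A *defect* is a self-loop or a pair of parallel edges. Let $Z$ count the defects, and put $\gamma=\lim\big(W/m+M_{20}M_{02}/(2m^2)\big)$.

By (3), tuples of vertex-disjoint defects contribute $\gamma^k+o(1)$ to $\mathbb E(Z)_k$, since collisions of $\phi$ have probability $O(\Delta^2/n)$. For any other tuple, the union is one of finitely many multigraphs with all degrees at least 2 and some degree at least 3. In (3), a vertex of degrees $(i,j)$ accounts for a factor $M_{ij}/m^{(i+j)/2}$. This is $O(1)$ when $i+j=2$ and $o(1)$ when $i+j\ge3$. Hence $\mathbb E(Z)_k\to\gamma^k$.

Now condition on the presence of a given $k$-tuple of defects, with edge set $J$. Then $G-J$ is a configuration model, and it satisfies (A) by (P2). At most $2k\Delta$ stubs lie at the vertices of $J$. By Lemma 5, the probability that a nonempty walk of $G-J$ starts and ends in $V(J)$ is $O(\Delta^2/u^2)=o(1)$.

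If there is no such walk, every cycle of $G$ lies in $J$ or avoids $V(J)$. The components of $G$ that have edges are then those of $G-J$ together with those of $J$. The latter have bounded length, so $F(G)=F(G-J)$ for large $n$. By Lemma 6,
$$\mathbb E[F(G)\mid J\subseteq G]\to\Phi(f)\qquad\text{uniformly in }J.$$

Summing over tuples gives $\mathbb E[F(G)(Z)_k]\to\gamma^k\Phi(f)$. The Bonferroni inequalities now yield $\mathbb P(Z=0)\to e^{-\gamma}$ and $\mathbb E[F(G)\mathbf 1_{Z=0}]\to e^{-\gamma}\Phi(f)$. ∎

**The point process.** Consider the point process formed by those $C_i/u$ that lie in $\mathcal X$. Its counts on compact sets are tight for $G$, by (8). They are also tight for $G_n$, since conditioning on simplicity multiplies probabilities by at most a constant. By (T2) and Lemmas 6 and 8, both processes converge vaguely in law to the same limit $\Xi$, which satisfies $\mathbb E\prod_{X\in\Xi}(1-f(X))=\Phi(f)$.

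By (8), all moments of the counts on compact sets are bounded, so they pass to the limit. Thus $\Xi$ has the stated factorial moment measures. These determine $\Phi$, and hence the law of $\Xi$.

Under $\pi$, total length has no atoms. So almost surely $\Xi$ has no point of any prescribed length, and no two points of equal length. The bounds (7) and Lemma 7(a), with $A=1$ and $s=0$, pass to the limit by Fatou's lemma. Hence $\Xi$ has finite total length and finitely many cubic points.

Let $N_\varepsilon$ count the loops of $\Xi$ with length in $[\varepsilon,1]$, and let $\Lambda_\varepsilon=\int_\varepsilon^1e^{\lambda x}\,dx/x$. As $\varepsilon\to0$, we have $\Lambda_\varepsilon\to\infty$. Since $q(L)\to1$ as $L\to0$, we get $\mathbb EN_\varepsilon\sim\Lambda_\varepsilon$, while $\mathbb E(N_\varepsilon)_2\le\Lambda_\varepsilon^2$. By Chebyshev's inequality, $\Xi$ has infinitely many loops.

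**Ranking.** Let $\mathcal X_\varepsilon$ be the compact set of $X\in\mathcal X$ with at most $1/\varepsilon$ vertices and $\varepsilon\le|X|\le1/\varepsilon$. Put $Y_n=u^{-1}\mathbf C(G_n)$ and $Y=\mathcal C^\lambda$. Obtain $Y_n^\varepsilon$ and $Y^\varepsilon$ by keeping only the entries in $\mathcal X_\varepsilon$ and padding with loops of length 0.

Almost surely $\Xi$ has no ties and no points on the boundary of $\mathcal X_\varepsilon$. So vague convergence gives $Y_n^\varepsilon\to Y^\varepsilon$ in law. Also $Y^\varepsilon\to Y$ almost surely in $\ell^1$, because the lengths are summable and only finitely many points are cubic.

Fix $\eta>0$. By (7), choose $A$ such that $\mathbb P(|C_1|>Au)\le\eta$ in $G$ for large $n$. Apply Lemma 7(a) and (b) with this $A$ and $s=1/\varepsilon$. Then apply Lemma 7(a) and (c) with $\varepsilon$ in place of $A$ and $s=0$. For all small $\varepsilon$, and then all large $n$, the following hold in $G$ with probability at least $1-2\eta$:

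- every $C_i/u$ outside $\mathcal X_\varepsilon$ is a loop of length less than $\varepsilon$;
- these loops have total length at most $\eta$.

Such loops come last in the list, so discarding them moves the list by at most $\eta$ in $\ell^1$. By Lemma 8, the failure probability for $G_n$ is $O(\eta)$. Since $\eta$ is arbitrary, (T3) gives $Y_n\to Y$ in law in $\ell^1$. This proves Theorem 2. ∎

## 7. Random degrees

**Proof of Theorem 1.** Start with unconditioned i.i.d. pairs $D_1,\dots,D_n$, and let $U_n=\sum_{v\le n}(D_v^--D_v^+)$. The steps are centred, have finite variance, and have span 1. Gnedenko's local limit theorem gives
$$\sup_x\mathbb P(U_n=x)=O(n^{-1/2}),\qquad \mathbb P(U_n=0)\sim cn^{-1/2}\quad(c>0).$$
So if an event $\mathcal E$ depends on at most $\lceil n/2\rceil$ of the pairs, then
$$
\mathbb P(\mathcal E\mid U_n=0)\le\mathbb P(\mathcal E)\,\frac{\sup_x\mathbb P(U_{\lfloor n/2\rfloor}=x)}{\mathbb P(U_n=0)}=O(\mathbb P(\mathcal E)). \tag{11}
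$$

Split $[n]$ into two halves. On each half, the empirical frequencies and the empirical third moment converge, by the law of large numbers.

The Marcinkiewicz–Zygmund law states that a sum of $n$ i.i.d. centred variables with a finite moment of order $3/2$ is $o(n^{2/3})$ almost surely. It applies to $D^-D^+-D^-$, so the sum of these variables over each half is $o_{\mathbb P}(n^{2/3})$.

By (11), all these convergences in probability survive conditioning on $U_n=0$. Adding the two halves shows that (A) holds in probability, with $\lambda=0$.

Realise the conditioned degree sequences on one probability space. Every subsequence has a further subsequence along which (A) holds almost surely. Apply Theorem 2 conditionally on the degrees, and use bounded convergence. Since $u=(\mu/(ab))^{1/3}n^{1/3}$, Theorem 1 follows. ∎

The same reasoning identifies $\mathcal C^\lambda$ with the limit of Goldschmidt and Stephenson. It recovers their convergence theorem [11] and, with Theorem 1, the universality statement [8, Theorem 1.2].

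**Corollary 9.** *If $np=1+(\lambda+o(1))n^{-1/3}$, then $n^{-1/3}\mathbf C(\vec G(n,p))\to\mathcal C^\lambda$ in law in $\ell^1$.*

*Proof.* Given its degrees, $\vec G(n,p)$ is uniform. For each $v$, the degrees $d_v^-$ and $d_v^+$ are independent $\operatorname{Bin}(n-1,p)$ variables. Hence $\mathbb E(W-m)=(\lambda+o(1))n^{2/3}$.

Let $g$ have polynomial growth. Resampling one edge changes $\sum_vg(d_v^-,d_v^+)$ with probability $O(1/n)$, and then only in two terms with bounded second moments. By the Efron–Stein inequality, this sum has variance $O(n)$.

So (A) holds in probability, with $D^-$ and $D^+$ independent $\operatorname{Poisson}(1)$ variables. Here $\mu=a=b=1$. Conclude as above. ∎

**Why $ab>0$ is needed.** Suppose $b=0$, as happens when $D^+\equiv1$ and $D^-$ is $\operatorname{Poisson}(1)$. Criticality then forces $D^+=1$ whenever $D^->0$. Thus $W=m$, and every cycle is a component. By (3) and the collision bound in Lemma 6, the number of cycles with length in $[An^{1/3},A^2n^{1/3}]$ is asymptotically $\operatorname{Poisson}(\log A)$ for each $A>1$. The probability of simplicity still has a positive limit. Hence $n^{-1/3}|C_1|\to\infty$ in probability, and there is no limit on this scale. The case $a=0$ is symmetric.

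**A note on constants.** We do not use the continuum-tree construction of [8, Section 2.2]. It has the scaling found here when its identification rate per unit length is taken to be $a/\mu$, whereas the arXiv version prints $a/\mu^2$. The statement of [8, Theorem 1.1] does not involve this constant.
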